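# Finite-Memory Dataflow beyond Quantum Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monoidal streams interpret dataflow programs over any theory of processes. We study what the programs with finite memory can express. The most general probabilistic memory of finite dimension is a compact convex set, and any program with such a memory can be simulated for $n$ steps with $O(\log n)$ classical bits. We prove that quantum memory cannot improve on this bound. An explicit program with a fixed convex memory needs $\Omega(\log n)$ qubits, even if the simulation varies with time, is judged only on its last output, and is allowed any error below $1/2$. Earlier separations of this kind concerned exact simulation. For the class of programs that contains our example, we also characterize those that bounded classical or quantum memory can approximate.

**Keywords:** Monoidal stream, Dataflow programming, Expressivity, Quantum memory, General probabilistic theory, Sums of squares.

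## 1 Introduction

**Expressivity.** A dataflow program reads one input and writes one output at each tick. Whatever it needs from the past travels along a feedback wire. Di Lavore, de Felice and Román [1] gave such programs a semantics over any symmetric monoidal category, by means of *monoidal streams*, and they left expressivity as an open question. A monoidal stream may use a larger memory at every step, but the feedback wire of a program has a fixed type. We ask what can be expressed when that wire carries a finite-dimensional system.

**Three kinds of memory.** Keep the inputs and outputs classical. The memory can be a distribution on a finite set, a finite-dimensional quantum state, or a point of an arbitrary finite-dimensional compact convex set. The third option is that of general probabilistic theories, and it contains the other two.

Fanizza, Lumbreras and Winter [7] proved that quantum memory cannot reproduce every convex memory *exactly*. However, every convex set is close to a polytope, so a single use of any of these memories can be simulated to a fixed accuracy with a constant number of bits. The question for dataflow is whether the accuracy survives as time goes on. With classical memory it does not, because a finite set cannot follow a rotating qubit for ever. One could hope that this is the only kind of obstacle, and that quantum memory is a universal target for approximate compilation.

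The following program refutes this hope in the strongest way possible. Its input is either a unit quaternion from a fixed finite set or the command $\mathsf{test}$, and $h$ is a polynomial of degree eight.

$$
\begin{aligned}
\mathit{pos} &= 1\ \ \mathsf{fby}\ \ (\mathsf{if}\ \mathit{cmd}=\mathsf{test}\ \mathsf{then}\ 1\ \mathsf{else}\ \mathit{pos}\cdot \mathit{cmd})\\
\mathsf{rob} &= (0\ \ \mathsf{fby}\ \ \mathsf{rob})\ \vee\ (\mathit{cmd}=\mathsf{test}\ \wedge\ \mathsf{flip}(h(\mathit{pos})))
\end{aligned}
$$

*Figure 1. The Robinson alarm multiplies its inputs. At each test it rings with probability $h$ of the product, and it never stops ringing once it has started.*

### 1.1 Contributions

Our main result is a tight bound on the quantum memory needed to compile finite-memory dataflow.

> **Main theorem** (Theorem 6.1, Corollary 6.2). The Robinson alarm has a finite-dimensional convex memory. Every quantum simulation of its first $n$ steps with memory dimension at most $n^{1/600}$ has error $1/2-O(n^{-1/600})$. For each fixed error $0<\varepsilon<1/2$, the memory needed is $\Theta(\log n)$ qubits.

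Error $1/2$ is achieved by a fair coin that ignores the input. In the other direction, $O(\log n)$ classical bits suffice for *every* stream with a finite-dimensional convex memory (Theorem 2.4). The separation is thus as large as possible in its error and, up to a constant factor, in its number of qubits.

The proof has two parts. A small quantum memory that reads a long random product in $SU(2)$ can only depend smoothly on that product (Theorem 4.2). A smooth dependence lets harmless inputs mask dangerous ones (Theorem 5.1).

We then consider alarms that ring according to an arbitrary function of the input. Bounded classical or quantum memory does better than a fair coin, by a fixed margin, exactly when that function is within constant factors of the acceptance probability of an automaton (Theorem 7.1).

### 1.2 Related work

**Monoidal streams.** Carette, de Visme and Perdrix [2] give a graphical language for quantum streams with finite memory. Bonchi, Di Lavore and Román [3] and Comfort and de Felice [4] study when two stateful processes behave alike. We compare instead the behaviours that different base theories can reach.

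**Realization problems.** Whether finite rank implies a finite quantum realization was asked in [5, 6] and answered negatively in [7], which is the closest work to ours. The examples of [7] have no inputs. They are excluded because their cones are not semialgebraic, an argument that gives no bound for approximate simulation. Exact separations for tensor networks appear in [8], and comparisons between theories at a fixed dimension appear in [9]. Unbounded advantages of a qubit over classical memory are well known [10, 11].

**Techniques.** The polynomial is Robinson's [13]. The idea of opposing a nonnegative form to the Taylor expansion of a sum of squares comes from Scheiderer's work on semidefinite representations [12]. The use of random factorizations and of the high multiplicity of large representations follows Gowers [14] and Gowers and Viola [15]. Comparing channels through well-chosen dilations, and cancelling a phase with products of Kraus operators, are methods of quantum metrology [16, 17, 18]. The Ramsey argument of Appendix A is in the manner of Barrington and Straubing [19], and the tangent cones used there are standard for Lie semigroups [20].

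### 1.3 Synopsis

Section 2 defines the three theories and proves the upper bound. Section 3 introduces the Robinson alarm. Sections 4 and 5 contain the two halves of the lower bound, and Section 6 joins them. Section 7 characterizes the alarms that bounded memory can approximate.

### 1.4 Prelude: Dilations and quaternions

This section collects the published results that we use. Composition is written in diagrammatic order, $f;g$.

An isometry $V\colon\mathbb C^d\to\mathbb C^d\otimes E$ *dilates* the channel $\rho\mapsto \mathrm{tr}_E(V\rho V^\dagger)$. The *Choi state* of a channel $\Lambda$ on $\mathbb C^d$ is
$$J(\Lambda)=\tfrac1d\textstyle\sum_{i,j}|i\rangle\langle j|\otimes\Lambda(|i\rangle\langle j|).$$
The matrix $\sqrt{J(\Lambda)}$, read as a vector of $(\mathbb C^d\otimes\mathbb C^d)\otimes\mathbb C^{d^2}$, purifies $J(\Lambda)$. Writing this vector as $d^{-1/2}\sum_i|i\rangle\otimes U|i\rangle$ defines the *canonical dilation* $U$ of $\Lambda$. The passage from $\sqrt{J(\Lambda)}$ to $U$ is linear and multiplies Hilbert–Schmidt norms by $\sqrt d$.

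**Theorem 1.1** (Lieb [21], Uhlmann [22]). *The function $\mathrm{tr}(\sqrt\rho\sqrt\sigma)\in[0,1]$ of two quantum states is jointly concave. It does not decrease when the same channel is applied to both states.*

We identify $G=SU(2)$ with the unit quaternions, and $\mathbb R^3$ with the pure quaternions. Integrals over $G$ use the Haar probability measure.

**Theorem 1.2** (Peter–Weyl, see [23]). *There is an orthogonal decomposition $L^2(G)=\bigoplus_{\ell\ge1}H_\ell$ into finite-dimensional spaces invariant under left and right translations, with the following properties.*

1. *A bounded operator that commutes with right translations preserves each $H_\ell$.*
2. *A nonzero subspace of $H_\ell$ that is invariant under right translations has dimension at least $\ell$.*
3. *On $H_\ell$, the map $f\mapsto f(e^{v}\,\cdot\,)$ equals $\exp(X_v)$, where $X_v$ is skew-adjoint, linear in $v\in\mathbb R^3$, and of norm at most $\ell|v|$.*

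**Theorem 1.3** (Solovay–Kitaev, see [24]). *Let a finite set closed under inverses generate a dense subgroup of $G$. Every element of $G$ is within distance $\xi$ of a product of $O(\log^4(1/\xi))$ generators.*

## 2 Streams with Finite Memory

This section fixes the three theories and the measure of error. It then shows that logarithmic memory always suffices.

### 2.1 Three theories of processes

**Definition 2.1.** We use three symmetric monoidal categories.

- $\mathbf{FinStoch}$ has nonempty finite sets and stochastic matrices. The *dimension* of an object is its cardinality.
- $\mathbf{Quant}$ has the algebras $\bigoplus_i M_{d_i}(\mathbb C)$ and quantum channels. The dimension of an object is $\sum_i d_i$.
- $\mathbf{Conv}$ has nonempty finite-dimensional compact convex sets and affine maps, with the tensor product that classifies bi-affine maps. Dimension means affine dimension.

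A classical or quantum memory of dimension $d$ counts as $\log_2 d$ bits or qubits.

A finite set $B$ is an object of all three categories: in the last two, it is a commutative algebra and a simplex. In $\mathbf{Conv}$, a point of $K\otimes B$ is a formal convex combination $\sum_b p_b\,(x_b\otimes b)$ with $x_b\in K$.

**Definition 2.2** (Machine). Let $A$ and $B$ be finite sets. A *machine of length $n$* with memory $M$ consists of a state $I\to M$ and morphisms
$$f_t\colon M\otimes A\to M\otimes B,\qquad t=1,\dots,n.$$
A *finite-memory stream* is the monoidal stream given by a state $I\to M$ and one morphism $M\otimes A\to M\otimes B$, repeated for ever.

A finite-memory stream is denoted by a signal flow graph with one feedback loop, initialized by $\mathsf{fby}$. Stochastic ones are quantum, and quantum ones are convex, with the set of density matrices as memory.

Machines cover all monoidal streams. Suppose that the first $n$ memories of a quantum monoidal stream have dimension at most $d$. Each is then a retract of $M_d(\mathbb C)$, and sliding the retractions along the memory wire gives a machine with memory $M_d(\mathbb C)$ and the same outputs.

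**Definition 2.3** (Error). Let $B=\{0,1\}$. For a machine or a stream $f$, write $f(u)$ for the probability that the last output on the input word $u$ is $1$. The *error* of a machine $g$ of length $n$ against $f$ is $\max_{u\in A^n}|f(u)-g(u)|$.

This error is at most the total variation distance between the full output sequences. We prove lower bounds for the former and upper bounds for the latter.

### 2.2 Logarithmic memory suffices

The following is a standard net argument.

**Theorem 2.4.** *Let $f$ be a finite-memory stream over $\mathbf{Conv}$ whose memory has dimension $m\ge1$, and let $0<\varepsilon<1$. There is a stochastic machine of length $n$ with at most $(3mn/\varepsilon)^m$ states whose output sequence is within total variation distance $\varepsilon$ of that of $f$, on every input.*

*Proof.* By John's theorem [25], we may assume that the memory $K\subseteq\mathbb R^m$ contains the unit ball and lies in the ball of radius $m$. Put $\eta=\varepsilon/n$, and let $Q$ be a maximal $\eta$-separated subset of $K$. Comparing volumes gives $|Q|\le(3m/\eta)^m$. Every linear functional of norm one has a maximum of at least $1$ on $K$, and its maximum on $Q$ is smaller by at most $\eta$. Hence $(1-\eta)K\subseteq\mathrm{conv}\,Q$.

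Let $f'$ behave like $f$, except that before each step it resets its memory to the origin with probability $\eta$. Over $n$ steps, its outputs are within $n\eta=\varepsilon$ of those of $f$.

We simulate $f'$ exactly with memory $Q$. Start at a random point of $Q$ whose mean is $(1-\eta)$ times the initial state. In state $q$ and on input $a$, let $\sum_b p_b(x_b\otimes b)$ be the result of one step of $f$. Output $b$ with probability $p_b$, and move to a random point of $Q$ with mean $(1-\eta)x_b$. The step of $f$ is affine. By induction, each output sequence has the same probability as under $f'$, and the mean state given those outputs is the state of $f'$. ∎

## 3 The Robinson Alarm

We now construct the stream that makes Theorem 2.4 tight.

### 3.1 Alarms

**Definition 3.1** (Alarm). Let $\Sigma$ be a finite set and let $\delta\colon\Sigma^*\to[0,1]$ be a function, the *hazard*. The stream $\mathsf{alarm}_\delta$ has inputs $A=\Sigma+\{\mathsf{idle},\mathsf{test}\}$. It ignores $\mathsf{idle}$. At each $\mathsf{test}$ it rings with probability $\delta(w)$, where $w\in\Sigma^*$ is the word read since the previous test, or since the start. Its output is $1$ once it has rung and $0$ before.

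If $w_1,\dots,w_T$ are the words tested by an input $u$, then
$$\mathsf{alarm}_\delta(u)=1-\textstyle\prod_i(1-\delta(w_i)).$$

### 3.2 Interlude: Robinson's form

Robinson's form [13] is
$$R(x,y,z)=x^6+y^6+z^6-(x^4y^2+x^2y^4+x^4z^2+x^2z^4+y^4z^2+y^2z^4)+3x^2y^2z^2.$$
It is nonnegative, by Schur's inequality for $x^2,y^2,z^2$, and it is at most $(x^2+y^2+z^2)^3$. It satisfies $R(1,0,0)=1$. It vanishes on the ten lines through
$$(1,\pm1,\pm1),\quad(1,\pm1,0),\quad(1,0,\pm1),\quad(0,1,\pm1).$$

**Lemma 3.2.** *There are points $v_1,\dots,v_m$ on these lines and real numbers $a_1,\dots,a_m$ such that $p(1,0,0)=\sum_j a_j\,p(v_j)$ for every polynomial $p$ of degree at most three.*

*Proof.* By linear duality, it suffices to show that no nonzero $p$ of degree at most three vanishes on all ten lines. Passing to a homogeneous component and multiplying by a power of $x$, we may assume that $p$ is a cubic form.

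The set of lines is invariant under sign changes and permutations of the coordinates. We may therefore assume that $p$ is either a multiple of $xyz$ or of the form $x(ax^2+by^2+cz^2)$. The point $(1,1,1)$ excludes the first case. In the second, the points $(1,1,0)$, $(1,0,1)$ and $(1,1,1)$ give $a+b=a+c=a+b+c=0$, so $p=0$. ∎

### 3.3 The stream

Let $\Sigma=\{(3\pm4\mathbf i)/5,\ (3\pm4\mathbf j)/5\}\subset G$. These elements are not algebraic integers, so they have infinite order. The closure of the group they generate contains the circles through $\mathbf i$ and $\mathbf j$, and hence it is $G$. Define $h\colon G\to[0,1]$ by
$$h(w+x\mathbf i+y\mathbf j+z\mathbf k)=w^2\,R(x,y,z).$$

**Definition 3.3.** The *Robinson alarm* $\mathsf{rob}$ is the alarm with hazard $\delta(\gamma_1\dots\gamma_l)=h(\gamma_1\cdots\gamma_l)$.

**Proposition 3.4.** *The Robinson alarm is a finite-memory stream over $\mathbf{Conv}$.*

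*Proof.* Let $K$ be the convex hull of $\{g^{\otimes8}:g\in G\}$ in $\mathrm{Sym}^8(\mathbb R^4)\cong\mathbb R^{165}$. Right multiplication by $\gamma\in G$ is linear on $\mathbb R^4$, so it induces an affine map of $K$. The form $h$ has degree eight, so it induces an affine map $K\to[0,1]$.

Take the memory $K\otimes\{0,1\}$ with initial state $1^{\otimes8}\otimes0$. A letter $\gamma$ acts on $K$, and $\mathsf{idle}$ does nothing. A test sets the bit with probability $h$ and resets $K$ to $1^{\otimes8}$. Each step outputs the bit. ∎

### 3.4 Towards a lower bound

The idea of the proof is as follows. At the point $u=e^{r\mathbf i}$, with $r$ small, the hazard has order $r^6$. Suppose that the amplitudes of a quantum machine depend smoothly on the product it has read. By Lemma 3.2, its amplitudes at $u$ are a linear combination of its amplitudes at zeros of $h$, up to a remainder of order $r^4$. Probabilities are squared amplitudes, so the machine should notice $u$ at rate only $r^8$, which is too slow.

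Two things need proof. An arbitrary machine has no reason to be smooth (Section 4). It might also accumulate a coherent phase, which is linear in the remainder (Section 5).

## 4 Smooth Dilations

In this section we present a group element as a long random product, and we show that this makes every small machine smooth.

Fix $k\ge3$. For $t=1,\dots,k$, let $\Phi_t(g)$ be a channel on $\mathbb C^d$ that depends measurably on $g\in G$. A *random factorization* of $x\in G$ is obtained by drawing all factors but one independently and solving for the remaining one. Its law does not depend on which factor is solved for. Define
$$\Lambda_{s,t}(x)=\mathbb E\big[\Phi_s(g_s);\dots;\Phi_t(g_t)\big],$$
where $g_s\cdots g_t=x$ is a random factorization. For $s<t$ and every $x$,
$$\Lambda_{1,t}(x)=\int\Lambda_{1,s}(xy^{-1});\Lambda_{s+1,t}(y)\,dy.\tag{1}$$

Put $N=d^4$, and let $P$ be the projection of $L^2(G)$ onto $\bigoplus_{\ell>N}H_\ell$. We apply $P$ entrywise to matrix-valued functions, with the norm $\|F\|_2^2=\int\|F(x)\|_{HS}^2\,dx$.

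**Lemma 4.1.** *There is $s<k$ such that the canonical dilation $U(x)$ of $\Lambda_{1,s}(x)$ satisfies $\|PU\|_2^2\le2d^5(k-2)^{-1/2}$.*

*Proof.* Let $F_t(x)=\sqrt{J(\Lambda_{1,t}(x))}$, and define the kernels
$$K_t(x,x')=\mathrm{tr}\big(F_t(x)F_t(x')\big),\qquad \bar K_t(x,x')=\int K_t(xg^{-1},x'g^{-1})\,dg.$$
By (1), the Choi state of $\Lambda_{1,t+1}(x)$ is the average over $g$ of the image of $J(\Lambda_{1,t}(xg^{-1}))$ under the channel $\mathrm{id}\otimes\Phi_{t+1}(g)$. Theorem 1.1 gives, pointwise,
$$0\le\bar K_t\le K_{t+1}\le1.$$

The kernels $K_t$ and $\bar K_t$ have the same integral over $G\times G$. These integrals are therefore nondecreasing in $t$, and they lie in $[0,1]$. Put $\eta=1/(k-2)$. For some $t\le k-2$,
$$\iint(K_{t+1}-\bar K_t)^2\le\iint(K_{t+1}-\bar K_t)\le\eta.$$
Take $s=t+1$, and regard the kernels as self-adjoint operators on $L^2(G)$. We have shown that $\|K_s-\bar K_t\|\le\sqrt\eta$.

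Let $f_1,\dots,f_N$ be the coordinates of $F_s$ in an orthonormal basis of the Hermitian $d^2\times d^2$ matrices. Then $K_s=\sum_j|f_j\rangle\langle f_j|$, which has rank at most $N$.

The operator $\bar K_t$ commutes with right translations. By Theorem 1.2, it preserves each $H_\ell$, and for $\ell>N$ each of its eigenspaces in $H_\ell$ has dimension greater than $N$. Such an eigenspace contains a unit vector annihilated by $K_s$, so its eigenvalue has modulus at most $\sqrt\eta$. It follows that $\|P\bar K_tP\|\le\sqrt\eta$, and then that $\|PK_sP\|\le2\sqrt\eta$. Using the rank once more,
$$\|PF_s\|_2^2=\mathrm{tr}(PK_sP)\le2N\sqrt\eta.$$
Passing from $F_s$ to $U$ multiplies squared norms by $d$. ∎

Write $\Theta_z=\Lambda_{1,k}(z)$ for the average effect of a random factorization of $z$. Fix the points $v_j$ and coefficients $a_j$ of Lemma 3.2. For $r>0$, put
$$u=e^{r\mathbf i},\qquad z_j=e^{rv_j}.$$
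From now on, implied constants depend only on this fixed choice and on $\Sigma$.

**Theorem 4.2.** *There are a Hilbert space $E$ and dilations $V_z\colon\mathbb C^d\to\mathbb C^d\otimes E$ of the channels $\Theta_z$ such that*

1. *$V_z^\dagger V_{z'}$ depends only on $z'z^{-1}$, and*
2. *$\big\|V_u-\sum_ja_jV_{z_j}\big\|=O\big(r^4d^{33/2}+d^{5/2}(k-2)^{-1/4}\big)$.*

*Proof.* Take $s$ and $U$ from Lemma 4.1, and let $U'(y)$ be the canonical dilation of $\Lambda_{s+1,k}(y)$. Let $E=\mathbb C^{d^2}\otimes\mathbb C^{d^2}\otimes L^2(G)$, and define $V_z\psi$ to be the function
$$y\longmapsto(U'(y)\otimes1)\,U(zy^{-1})\,\psi.$$
By (1), $V_z$ dilates $\Theta_z$. Each $U'(y)$ is an isometry, so
$$V_z^\dagger V_{z'}=\int U(zy^{-1})^\dagger U(z'y^{-1})\,dy=\int U(x)^\dagger U(z'z^{-1}x)\,dx.$$
This proves the first claim.

Write $(L_zU)(x)=U(zx)$ and $\Delta=L_u-\sum_ja_jL_{z_j}$. Again because each $U'(y)$ is an isometry,
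$$\Big\|V_u-\sum_ja_jV_{z_j}\Big\|\le\|\Delta U\|_2\le\|\Delta(1-P)U\|_2+\|\Delta PU\|_2.$$
The last term is at most $(1+\sum_j|a_j|)\,\|PU\|_2$, which Lemma 4.1 bounds.

On the range of $1-P$ we have $L_{e^{rv}}=\exp(rX_v)$, where $X_v$ is skew-adjoint and $\|X_v\|\le N|v|$. This operator is within $(rN|v|)^4/24$ of its Taylor polynomial of degree three. That polynomial has degree at most three in $v$, so by Lemma 3.2 the Taylor polynomials cancel in $\Delta$. Since $\|U\|_2=\sqrt d$, the first term is $O(r^4N^4\sqrt d)$. ∎

## 5 Masking

We now choose a distribution on the zeros of $h$, and we show that a small admixture of $u$ barely changes the channel it produces. The factor $w^2$ in $h$ is there to supply the zeros that cancel the phase.

Every $g\in G$ has the form $qp^{-1}$ with $p$ and $q$ pure unit quaternions. Indeed, take $p$ orthogonal to the imaginary part of $g$, and put $q=gp$. Choose such $p_j$ and $q_j$ with
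$$q_jp_j^{-1}=z_ju^{-1}.$$
The function $h$ vanishes at $p_j$ and $q_j$, which have real part zero. It vanishes at $z_j$, whose imaginary part is a multiple of $v_j$.

Let $\mu_0$ be the uniform distribution on the list of the $3m$ elements $z_j,p_j,q_j$. For $0<\alpha<1$, let $\mu_1$ draw $u$ with probability $\alpha$ and draw from $\mu_0$ otherwise. These distributions do not depend on the channels $\Phi_t$.

**Theorem 5.1.** *Let $V_z$ be as in Theorem 4.2, and let $\beta=\|V_u-\sum_ja_jV_{z_j}\|$. The channels $\mathbb E_{z\sim\mu_0}\Theta_z$ and $\mathbb E_{z\sim\mu_1}\Theta_z$ have dilations $Y_0$ and $Y_1$, into the same space, such that*
$$\|Y_0^\dagger Y_1-1\|\le\tfrac12\alpha\beta^2+O(\alpha^{3/2}).$$

*Proof.* Take a *label space* with an orthonormal basis consisting of one vector $|c\rangle$ for each of the $3m$ entries $c$ of the list, and one more vector $|{*}\rangle$. The two channels are dilated by
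$$Y_0=\frac1{\sqrt{3m}}\sum_cV_c\otimes|c\rangle,\qquad Y'=\sqrt{1-\alpha}\;Y_0+\sqrt\alpha\;V_u\otimes|{*}\rangle.$$

On the label space, define
$$|a\rangle=\sqrt{3m}\sum_ja_j|z_j\rangle,\qquad X=|a\rangle\langle{*}|-|{*}\rangle\langle a|,\qquad B=\frac{3m}2\sum_ja_j\big(|p_j\rangle\langle q_j|-|q_j\rangle\langle p_j|\big).$$
Both $X$ and $B$ are skew-adjoint, with norms that are absolute constants. The operator
$$W=\exp(\sqrt\alpha X+\alpha B)=1+\sqrt\alpha X+\alpha\big(B+\tfrac12X^2\big)+O(\alpha^{3/2})$$
is a unitary that acts only on the labels. Hence $Y_1=WY'$ dilates the same channel as $Y'$.

Put $S=\sum_ja_jV_{z_j}$. We have $\langle a|Y_0=S$ and $\langle{*}|Y_0=0$, and so
$$Y_0^\dagger Y'=\sqrt{1-\alpha},\qquad Y_0^\dagger XY'=\sqrt\alpha\,S^\dagger V_u,\qquad Y_0^\dagger X^2Y_0=-S^\dagger S.$$
The first claim of Theorem 4.2 gives $V_{p_j}^\dagger V_{q_j}=V_u^\dagger V_{z_j}$, and so
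$$Y_0^\dagger BY_0=\tfrac12\big(V_u^\dagger S-S^\dagger V_u\big).$$
Since $\|Y'-Y_0\|=O(\sqrt\alpha)$, collecting terms gives
$$
\begin{aligned}
Y_0^\dagger Y_1&=1+\alpha\Big(-\tfrac12+S^\dagger V_u-\tfrac12S^\dagger S+\tfrac12\big(V_u^\dagger S-S^\dagger V_u\big)\Big)+O(\alpha^{3/2})\\
&=1-\tfrac\alpha2\,(V_u-S)^\dagger(V_u-S)+O(\alpha^{3/2}).
\end{aligned}
$$
The bound follows. ∎

## 6 The Lower Bound

It remains to encode group elements as input words and to choose the parameters.

**Theorem 6.1.** *For all large $n$ there are distributions $\mathcal D_0$ and $\mathcal D_1$ on $A^n$ with the following properties.*

1. *The Robinson alarm rings with probability $O(n^{-1/600})$ under $\mathcal D_0$, and with probability $1-O(n^{-1/600})$ under $\mathcal D_1$.*
2. *For every quantum machine of length $n$ with memory dimension at most $n^{1/600}$, the probability that the last output is $1$ differs between $\mathcal D_0$ and $\mathcal D_1$ by $O(n^{-1/600})$.*

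*In particular, every such machine has error at least $1/2-O(n^{-1/600})$ against $\mathsf{rob}$.*

*Proof.* Put $D=\lceil n^{1/600}\rceil$ and
$$r=D^{-18},\qquad k=D^{232}+2,\qquad\alpha=D^{-222},\qquad T=D^{331},\qquad\xi=D^{-600}.$$

*The inputs.* By Theorem 1.3, there is $L=O(\log^4D)$ such that every $g\in G$ is within $\xi$ of the product of a word of length exactly $L$ over $\Sigma+\{\mathsf{idle}\}$. Let $\mathrm{enc}(g)$ be the first such word in lexicographic order. This is a measurable function of $g$.

A *block* for $z\in G$ is the word
$$\mathrm{enc}(g_1)\cdots\mathrm{enc}(g_k)\ \mathsf{test},$$
where $g_1\cdots g_k=z$ is a random factorization. The distribution $\mathcal D_b$ consists of $T$ independent blocks, each for an independent $z\sim\mu_b$, followed by $\mathsf{idle}$ up to length $n$. The blocks take $T(kL+1)=O(D^{563}\log^4D)$ steps, which is less than $n$ when $n$ is large.

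*The alarm.* The product of the letters of a block for $z$ is within $k\xi$ of $z$, and $h$ is Lipschitz. Replacing the hazard of each block by $h(z)$ therefore changes the probability of ringing by $O(Tk\xi)=O(1/D)$.

After this replacement, the alarm never rings under $\mathcal D_0$. For large $D$ we have $h(u)=\cos^2r\,\sin^6r\ge r^6/2$. Under $\mathcal D_1$, the alarm thus stays silent with probability
$$(1-\alpha h(u))^T\le\exp(-T\alpha r^6/2)=e^{-D/2}.$$
This proves the first claim.

*The machine.* We may assume that the memory is $M_d(\mathbb C)$ with $d\le D$. Fixing the input at a step and discarding the output gives a channel on the memory. For the $i$-th block, let $\Phi_t(g)$ be the channel applied while the machine reads $\mathrm{enc}(g)$ as the $t$-th factor. The final test is included in $\Phi_k(g)$.

Theorem 4.2 applies to these channels and gives
$$\beta=O\big(D^{-72+33/2}+D^{5/2-58}\big),\qquad\text{that is,}\qquad\beta^2=O(D^{-111}).$$
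Theorem 5.1 then gives dilations $Y_0^{(i)}$ and $Y_1^{(i)}$ of the average channels of the $i$-th block under $\mathcal D_0$ and $\mathcal D_1$, with
$$\big\|Y_0^{(i)\dagger}Y_1^{(i)}-1\big\|=O\big(\alpha\beta^2+\alpha^{3/2}\big)=O(D^{-333}).$$

Purify the initial state, and apply $Y_b^{(1)},\dots,Y_b^{(T)}$ in turn, each with a fresh environment. Call the resulting unit vector $\psi_b$. The blocks are independent, so $\psi_b$ purifies the average state of the memory under $\mathcal D_b$ after the last block.

The two runs start with inner product $1$, and the $i$-th block changes their inner product by at most $\|Y_0^{(i)\dagger}Y_1^{(i)}-1\|$. Hence
$$|1-\langle\psi_0,\psi_1\rangle|=O(TD^{-333})=O(D^{-2}).$$
The trace distance between the two memory states is at most $\sqrt{1-|\langle\psi_0,\psi_1\rangle|^2}=O(1/D)$. All the remaining inputs are $\mathsf{idle}$ in both cases, so the last output is the result of the same measurement on these two states. This proves the second claim.

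Finally, let the machine have error $\varepsilon$. Averaging over $\mathcal D_0$ and $\mathcal D_1$ gives $1-O(1/D)\le2\varepsilon+O(1/D)$. ∎

**Corollary 6.2.** *Fix $0<\varepsilon<1/2$. The least memory of a quantum machine of length $n$ with error at most $\varepsilon$ against $\mathsf{rob}$ is $\Theta(\log n)$ qubits, and this order is attained by a classical machine.*

*Proof.* Combine Theorem 6.1 with Theorem 2.4 and Proposition 3.4. ∎

**Remark 6.3.** The distributions in Theorem 6.1 do not depend on the machine. By averaging, the bound still holds if all the steps share an unlimited supply of classical randomness that is independent of the input.

## 7 Alarms with Bounded Memory

For an arbitrary hazard, we can say exactly when bounded memory is of any use.

An *automaton* on $\Sigma$ consists of a state $\rho\colon I\to M$, morphisms $\Phi_a\colon M\to M$ for $a\in\Sigma$, and a measurement $\pi\colon M\to\{0,1\}$. Its *value* on a word $w$ is the probability that $\rho;\Phi_w;\pi$ returns $1$, where $\Phi_w$ is the composite of the letters of $w$. Two functions $\delta$ and $\kappa$ are *comparable* if $c\delta\le\kappa\le C\delta$ for some constants $c,C>0$.

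**Theorem 7.1.** *Over $\mathbf{FinStoch}$, and over $\mathbf{Quant}$, the following are equivalent for any hazard $\delta\colon\Sigma^*\to[0,1]$.*

1. *There are $d$ and $\varepsilon<1/2$ such that, for infinitely many $n$, some machine of length $n$ and memory dimension at most $d$ has error at most $\varepsilon$ against $\mathsf{alarm}_\delta$.*
2. *The hazard is comparable to the value of an automaton.*
3. *There is $\varepsilon<1/2$ such that one finite-memory stream has error at most $\varepsilon$ against $\mathsf{alarm}_\delta$ at every length.*

*Proof.* See Appendix A. ∎

Thus a machine may change with time and carry information from one test to the next, but neither ability enlarges the class of alarms it can approximate.

**Example 7.2.** Let $\delta(a^j)=\sin^2(j\theta)$, where $\theta$ is an irrational multiple of $180^\circ$. One qubit and one bit implement this alarm exactly.

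The value of a stochastic automaton on $a^j$ converges along each residue class modulo some period. Along every such class, $\delta$ has both $0$ and $1$ as limit points. The two functions are not comparable, so the error of bounded classical memory tends to $1/2$. With Theorem 6.1, both inclusions of the hierarchy
$$\text{stochastic}\ \subset\ \text{quantum}\ \subset\ \text{convex}$$
of finite-memory streams are strict with the largest possible error.

## 8 Conclusions

The expressivity of finite-memory dataflow depends on the base theory, even when the interface is classical and only the last output is compared. Quantum memory is not a universal target. In the worst case, compiling a convex memory costs the same order of qubits as of bits.

The obstruction is Hilbert's distinction between nonnegative polynomials and sums of squares. A convex memory can use any nonnegative polynomial as a probability, whereas a quantum memory must square amplitudes. In a single use the difference can be made arbitrarily small, but a stream accumulates it.

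### 8.1 Further work

**The exponent.** We have made no attempt to improve the exponent $1/600$. We do not know the true growth of the memory dimension for the Robinson alarm.

**A dichotomy.** Does every polynomial hazard on $SU(2)$ either satisfy Theorem 7.1 over $\mathbf{Quant}$ or require $\Omega(\log n)$ qubits? Our masking argument uses the large zero set of $h$ and does not settle this.

**Streams without inputs.** Our separation chooses the inputs. It gives no approximate lower bound for the input-free processes of [7].

## Appendix A. Proof of Theorem 7.1

We first remove the dependence on time, and then the dependence between tests.

**Lemma A.1.** *Under condition 1, there is an automaton on $A$ whose value is within $\varepsilon$ of $\mathsf{alarm}_\delta(u)$ for every $u\in A^*$.*

*Proof.* We may assume that all the machines have the same memory $M$. The automata with memory $M$ form a compact metric space $\Omega$.

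Take one of the machines, of length $n$ and with initial state $\rho$. Let $\Phi_{t,a}$ be its channel at time $t$ on input $a$, with the output discarded. Let $\pi$ be the measurement it performs at time $n$ on input $\mathsf{idle}$. Let $N_{s,t}$ be the composite of its idle channels at the times strictly between $s$ and $t$. For $1\le s<t<n$, define the automaton
$$\tau(s,t)=\big(\rho;N_{0,s},\ \ (\Phi_{s,a};N_{s,t})_{a\in A},\ \ \Phi_{s,\mathsf{idle}};N_{s,n};\pi\big)\in\Omega.$$

Fix $l\geq 1$, and partition $\Omega$ into finitely many cells of small diameter. If $n$ is large, Ramsey's theorem gives times $t_1<\dots<t_{l+2}$ such that all the $\tau(t_i,t_{i+1})$ lie in one cell.

Given $u=a_1\dots a_j$ with $j\le l$, feed the machine $a_i$ at time $t_i$ and $\mathsf{idle}$ at all other times. Its last output is $1$ with probability within $\varepsilon$ of $\mathsf{alarm}_\delta(u)$. This probability is computed by the state of $\tau(t_1,t_2)$, the letter $a_i$ of $\tau(t_i,t_{i+1})$ for each $i\le j$, and the measurement of $\tau(t_{j+1},t_{j+2})$.

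If the cells are small enough, uniform continuity shows that $\tau(t_1,t_2)$ alone is within $\varepsilon+1/l$ on all words of length at most $l$. Take a limit point in $\Omega$ as $l\to\infty$. ∎

Fix such an automaton. The channels $M\to M$ form a compact convex monoid $\mathcal S$ of matrices, whose product we write by juxtaposition.

**Lemma A.2.** *There is an affine function $\lambda\colon\mathcal S\to[0,\infty)$ such that $w\mapsto\lambda(\Phi_w\Phi_{\mathsf{test}})$ is comparable to $\delta$.*

*Proof.* Let $\mathcal T\subseteq\mathcal S\times[0,1]$ be the closed convex hull of the monoid generated by the pairs $(\Phi_w\Phi_{\mathsf{test}},\,1-\delta(w))$ for $w\in\Sigma^*$. It is a compact convex monoid. For $(s,p)\in\mathcal T$, the probability that $\rho;s;\pi$ returns $0$ is within $\varepsilon$ of $p$. Since $\varepsilon<1/2$,
$$\text{no }s\text{ has both }(s,0)\in\mathcal T\text{ and }(s,1)\in\mathcal T.\tag{2}$$

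*An idempotent.* Let $Z=\{s:(s,1)\in\mathcal T\}$, a compact convex monoid, and let $e\in Z$ be an idempotent of least rank. We claim that $eZe=\{e\}$.

Given $z\in eZe$, let $e'\in eZe$ be a limit point of the averages $\frac1j(z+\dots+z^j)$. Then $ze'=e'$, so $e'$ is idempotent. Also $ee'=e'e=e'$, so the minimality of the rank forces $e'=e$. Hence $z=ze=ze'=e$.

*Exponentials.* Put $L(s)=ese-e$, and let $\exp_e$ be the exponential series with $e$ in place of the identity. Averaging the powers of $(ese,p)$ with Poisson weights, with $(e,1)$ as the zeroth power, gives
$$\big(\exp_e(tL(s)),\ \exp(-t(1-p))\big)\in\mathcal T\qquad\text{for }(s,p)\in\mathcal T,\ t\ge0.\tag{3}$$
In the same way, $\exp_e(L)\in e\mathcal Se$ for every $L$ in the closed convex cone $\mathcal W$ generated by $L(\mathcal S)$.

Let $\lambda_0$ be the sum of finitely many elements of the dual cone of $\mathcal W$ that span the same space as that cone. If $L\in\mathcal W$ and $\lambda_0(L)=0$, then the whole dual cone vanishes at $L$, and so $-L\in\mathcal W$. Define $\lambda(s)=\lambda_0(L(s))\ge0$. It suffices to show that $\lambda(s)$ and $1-p$ are comparable on $\mathcal T$.

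*Upper bound.* We show that $\|L(s)\|\le C(1-p)$ for some $C$. Otherwise there are $(s_j,p_j)\in\mathcal T$ with $(1-p_j)/\|L(s_j)\|\to0$. Along a subsequence, $L(s_j)/\|L(s_j)\|$ tends to some $L$ of norm one. Rescaling $t$ in (3) and taking limits gives $(\exp_e(tL),1)\in\mathcal T$ for all $t\ge0$. Then $\exp_e(tL)\in eZe=\{e\}$ for all $t\geq 0$, which forces $L=0$, a contradiction.

*Lower bound.* Suppose that $\lambda(s_j)/(1-p_j)\to0$ for some $(s_j,p_j)\in\mathcal T$ with $p_j<1$. By the upper bound, a subsequence of $L(s_j)/(1-p_j)$ tends to some $L\in\mathcal W$. We have $\lambda_0(L)=0$, so $-L\in\mathcal W$.

All the integer powers of $\gamma=\exp_e(L)$ thus lie in the compact set $e\mathcal Se$. Choose $i_1<i_2<\cdots$ with gaps tending to infinity such that $\gamma^{i_j}$ converges. Then
$$\gamma^{i_{j+1}-i_j}-e=\gamma^{-i_j}\big(\gamma^{i_{j+1}}-\gamma^{i_j}\big)\to0.$$
Rescaling $t$ in (3) and taking limits gives $(\gamma^i,\exp(-i))\in\mathcal T$ for all $i\ge0$. Hence $(e,0)\in\mathcal T$, which contradicts (2). ∎

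*Proof of Theorem 7.1.* Condition 3 clearly implies condition 1.

*1 implies 2.* By Lemma A.2, $\delta$ is comparable to $w\mapsto\lambda'(\Phi_w)$, where $\lambda'(s)=\lambda(s\Phi_{\mathsf{test}})$ is affine and nonnegative on $\mathcal S$.

In the quantum case, the Choi states of channels form an affine section of the positive semidefinite cone, and this section contains a positive definite point. Semidefinite duality gives $\lambda'(s)=\mathrm{tr}(\sigma J(s))$ for some $\sigma\succeq0$. Prepare a maximally entangled state of $M\otimes M$, apply $\Phi_w$ to the second factor, and measure with a small positive multiple of $\sigma$. This automaton has value proportional to $\lambda'(\Phi_w)$. The stochastic case is the same, with diagonal matrices and linear programming duality.

*2 implies 3.* Scaling down the measurement, we may assume that the value $\kappa$ of the automaton satisfies $c\delta\le\kappa\le\delta$ with $0<c\le1$. The stream runs the automaton, measures and resets it at each test, and records in one bit whether any measurement has returned $1$. It outputs $1$ if the bit is set. Otherwise it outputs $1$ with probability $b=(2-c)/(4-c)$.

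Let $w_1,\dots,w_T$ be the tested words. Let $x$ be the probability that the alarm has rung, and let $y$ be the probability that the bit is set. Then $y\le x$, and
$$1-y\le\exp\Big(-c\sum_i\delta(w_i)\Big)\le\exp(-cx),$$
so $y\ge cx/2$. The stream outputs $1$ with probability $b+(1-b)y$. This exceeds $x$ by at most $b$, and it falls short of $x$ by at most $(1-b)(1-c/2)=b$. The error is therefore at most $b<1/2$. ∎
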